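\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cU}{\check{\mathbb{U}}}
\newcommand{\ST}{\mathbb{S}}
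\newcommand{\cO}{\mathcal{O}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\hol}{\mathsf{hol}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Holonomies for connections with values in\\ arbitrary $L_\infty$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To a flat connection $\alpha$ on $M$ with values in an $L_\infty$-algebra $\g$, which need not be filtered or nilpotent, we associate a morphism $\hol_\alpha\colon C_\bullet(M)\to\hat\B\cU_\infty(\g)$. For filtered $\g$ this is the holonomy of Arias Abad and Sch\"atz, and we prove that it determines $\alpha$ up to concordance when $M$ has finite Betti numbers. For non-positively graded $\g$ of finite type, we prove that it is a complete invariant of based flat connections if and only if $H^0(\g)$ is solvable. When such a $\g$ is finite-dimensional, solvable or not, we determine exactly which connections have the same holonomy.
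\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with two questions about a flat connection $\alpha$ on a manifold $M$ with values in an $L_\infty$-algebra $\g$. Does $\alpha$ have holonomies if $\g$ satisfies no nilpotence condition? And can $\alpha$ be recovered from its holonomies?

Arias Abad and Sch\"atz \cite{AS14} construct a holonomy morphism $C_\bullet(M)\to\hat\B\hat\U_\infty(\g)$ when $\g$ is filtered. Here $\hat\U_\infty(\g)$ is the enveloping algebra, completed along the filtration, and $\hat\B$ is the completed bar complex. A filtration exists only if the lower central series of $\g$ has zero intersection. This excludes every finite-dimensional Lie algebra that is not nilpotent, as well as the string Lie $2$-algebra.

The case of a finite-dimensional Lie algebra suggests a remedy. Parallel transport along a path is a series of iterated integrals in $\U(\g)$. It converges in every nilpotent quotient because it terminates. It also converges in every finite-dimensional quotient, because the $n$-simplex has volume $1/n!$. We therefore complete the enveloping algebra $\U_\infty(\g)$ of an $L_\infty$-algebra along all of its locally finite quotients, and denote the result by $\cU_\infty(\g)$. Defining holonomies in this algebra is not difficult. Most of the work lies in finding out what they remember.

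Two flat connections are concordant if they are joined by flat connections on $M\times[0,1]$. The matching relation between holonomies is homotopy of twisting cochains. Both relations have a version relative to a base point. The precise definitions are in Subsection~\ref{sub:hol}. We require there that the $0$-form component of $\alpha$ have positive weight for a filtration, so that the flatness equation makes sense. This is no restriction if $\g^1=0$ or if $\g$ is filtered.

\begin{maintheorem}
Let $\g$ be an $L_\infty$-algebra. Every flat connection $\alpha$ on $M$ with values in $\g$ determines a natural morphism of differential graded coalgebras
\[\hol_\alpha\colon C_\bullet(M)\to\hat\B\cU_\infty(\g),\]
and concordant connections have homotopic holonomies. Moreover:
\begin{enumerate}
\item If $\g$ is filtered, then $\hol_\alpha$ is the holonomy of \cite{AS14}. If in addition $M$ has finite Betti numbers, connections with homotopic holonomies are concordant.
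\item Let $\g$ be non-positively graded and of finite type. The based homotopy class of $\hol_\alpha$ determines the based concordance class of $\alpha$, on every connected manifold, if and only if the Lie algebra $H^0(\g)$ is solvable.
\item Let $\g$ be non-positively graded and finite-dimensional, and let $\fs$ be a Levi factor of $H^0(\g)$. There is an $L_\infty$-morphism $f$ from $\g$ to a finite-dimensional differential graded Lie algebra $L$ such that $\cU_\infty(\g)\to\cU(L)$ is a quasi-isomorphism and the cone of $f$ has cohomology of dimension $\operatorname{rank}\fs$. Two connections on a connected manifold have based homotopic holonomies if and only if their images in $L$ are related by a based gauge transformation and a based concordance.
\end{enumerate}
\end{maintheorem}

This combines Theorems~\ref{thm:hol}, \ref{thm:strict}, \ref{thm:filtered}, \ref{thm:class} and~\ref{thm:solvable}. To illustrate (3), the holonomy of a flat $\mathfrak{su}(2)$-connection records exactly its monodromy and the real cohomology class of its Chern--Simons form.

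Our construction uses Chen's iterated integrals \cite{Chen} through Gugenheim's $\mathsf A_\infty$ de Rham theorem \cite{Gu}. Its analytic input is the parallel transport on graded vector bundles due to Igusa \cite{I}, Block and Smith \cite{BS}, and Arias Abad and Sch\"atz \cite{AS13}. Holtrop and Pedregal \cite{HP} have recently extended that theory to higher Lie algebroids and to non-flat connections. These works need no nilpotence, but they concern transport in a given representation and do not ask how much of a $\g$-valued connection the representations detect. Getzler \cite{Ge} constructs a non-linear holonomy for curved $L_\infty$-algebras, which he assumes to be pro-nilpotent. Non-nilpotent $L_\infty$-algebras are integrated to simplicial manifolds by Henriques \cite{He} and by Rogers and Wolfson \cite{RW}.

Several ideas in the proofs come from elsewhere. Campos, Petersen, Robert-Nicoud and Wierstra \cite[Section~1]{CPRW} showed that gauge equivalences descend along equivariant retractions, such as the Poincar\'e--Birkhoff--Witt projection. Part (1) is an application of their method. It does not directly give (2) or (3), since that projection need not be continuous for our completion and since $\g$ need not have a finite-dimensional strict model. These two difficulties are resolved by Proposition~\ref{prop:log} and Theorem~\ref{thm:strict}. The latter builds on the effaceability results of Koszul \cite{Ko54} and Hochschild \cite{Ho}. In particular, Hochschild found that the Levi factor is the obstruction to realizing a Lie algebra $3$-cocycle in finite dimensions. The completion $\cU_\infty(\g)$ is an infinitesimal counterpart of the pro-algebraic homotopy types of \cite{Pr}.

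Sections~\ref{sec:env} and~\ref{sec:transport} define the completion and the holonomies. Section~\ref{sec:strict} constructs $L$. Section~\ref{sec:same} compares connections with the same holonomy and ends with examples.

\section{The completed enveloping algebra}\label{sec:env}

\subsection{Basic definitions}

We work over $\R$ with cohomological gradings, and abbreviate ``differential graded'' to ``dg''. A graded space is \emph{connective} if it vanishes in positive degrees, and of \emph{finite type} if it is finite-dimensional in each degree. We put $E[n]^k=E^{k+n}$, and write $A^+$ for the augmentation ideal of $A$.

Let $\CE(\g)$ be the Chevalley--Eilenberg coalgebra of an $L_\infty$-algebra $\g$, and let $X=\overline{\CE}(\g)[-1]$. The strictification $\ST(\g)$ is the free Lie algebra on $X$ with the cobar differential, and $\U_\infty(\g)=\U(\ST(\g))$ is the tensor algebra on $X$. There is a natural $L_\infty$ quasi-isomorphism $\eta\colon\g\to\ST(\g)$. Every $L_\infty$-morphism from $\g$ to a dg Lie algebra $L$ is the composite of $\eta$ with a unique strict morphism, and so induces a map of dg Hopf algebras $\U_\infty(\g)\to\U(L)$. See \cite[Section~2]{AS14}. We use two further standard facts.

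\begin{itemize}
\item[(M)] Every $L_\infty$-algebra is $L_\infty$-isomorphic to a direct sum $\g_{\min}\oplus K$, where $\g_{\min}$ is minimal, i.e.\ has zero differential, and $K$ is an acyclic complex with zero brackets \cite[Section~4]{K}. Hence a quasi-isomorphism with minimal source has a left inverse.
\item[(P)] For a dg Lie algebra $L$, symmetrization identifies $\U(L)$ with the symmetric algebra of $L$ \cite[Appendix~B]{Q}. The resulting projection $e\colon\U(L)\to L$ is a chain map and is equivariant for the adjoint action. The element $e(x_1\cdots x_m)$ is a multilinear Lie polynomial in $x_1,\dots,x_m\in L$.
\end{itemize}

A Maurer--Cartan element of a dg algebra is an element $a$ of degree $1$ with $da+a^2=0$. Two such elements define a differential
\[D_{a,b}(u)=du+au-(-1)^{|u|}ub.\]
The product of a $D_{a,b}$-cocycle and a $D_{b,c}$-cocycle is a $D_{a,c}$-cocycle. For $h$ invertible of degree $0$ we set $h\cdot b=hbh^{-1}-dh\,h^{-1}$. Thus $D_{a,b}(h)=0$ means that $a=h\cdot b$. For $h=e^w$, this action is given by a Lie series in $w$, $dw$ and $b$, so it is also defined in dg Lie algebras where that series converges.

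\subsection{The locally finite completion}

The next definition lets us treat filtered and unfiltered algebras together.

\begin{definition}
A \emph{weighting} of $\g$ is a sequence of graded subspaces $\g=F_0\g\supseteq F_1\g\supseteq\cdots$ with zero intersection, such that
\[[F_{l_1}\g,\dots,F_{l_k}\g]\subseteq F_{l_1+\dots+l_k}\g\qquad(k\ge1).\]
We call $\g$ \emph{filtered} if $F_1\g=\g$; this is the notion used in \cite{AS14}. Every $L_\infty$-algebra has the \emph{trivial weighting} $F_1\g=0$, which is understood if no other is given. Morphisms must preserve weights.
\end{definition}

Adding weights in tensor products gives dg ideals $F_k\U_\infty(\g)$.

\begin{definition}
A dg algebra is \emph{locally finite} if each finite subset lies in a finite-dimensional dg subalgebra. A dg ideal $I\subseteq\U_\infty(\g)^+$ is \emph{admissible} if it contains some $F_k\U_\infty(\g)$ and the quotient by $I$ is locally finite. We set
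\[\cU_\infty(\g)=\varprojlim_{I\text{ admissible}}\U_\infty(\g)/I.\]
For a dg Lie algebra $L$, we define $\cU(L)$ from $\U(L)$ in the same way.
\end{definition}

Subalgebras and finite products of locally finite algebras are locally finite. So the admissible ideals form a directed system, and $\cU_\infty$ is a functor to augmented dg algebras.

\begin{definition}
Let $\g$ and $L$ be connective and of finite type, and let $U$ be $\U_\infty(\g)$ or $\U(L)$. The algebra $U$ acts on its graded dual by $(x\phi)(a)=\pm\phi(ax)$, with the Koszul sign. We denote by $\cO_\infty(\g)$, respectively $\cO(L)$, the dg submodule of those $\phi$ with $\dim U\phi<\infty$.
\end{definition}

\begin{lemma}\label{lem:completion}
\hspace{0cm}
\begin{enumerate}
\item If $\g$ is filtered, then $\cU_\infty(\g)=\varprojlim_k\U_\infty(\g)/F_k=\hat\U_\infty(\g)$.
\item If $\g$ is connective of finite type, with the trivial weighting, then $\cU_\infty(\g)$ is the limit of the finite-dimensional augmented quotients of $\U_\infty(\g)$, and is the graded dual of $\cO_\infty(\g)$. The same holds for $\cU(L)$ and $\cO(L)$.
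\end{enumerate}
\end{lemma}

\begin{proof}
(1) The augmentation ideal of $\U_\infty(\g)/F_k$ is nilpotent, so the ideals $F_k$ with $k\ge1$ are themselves admissible.

(2) Fix $k>0$. The space $U^{\ge-k}$ lies in a finitely generated subalgebra. For admissible $I$, the dg ideal $I+U^{<-k}+dU^{<-k}$ therefore has finite codimension, and it agrees with $I$ in degrees $>-k$. This proves the first claim. If $\phi$ vanishes on an ideal of finite codimension, then $\dim U\phi<\infty$. Conversely, if $\phi$ is homogeneous and $\dim U\phi<\infty$, then $\phi$ vanishes on the annihilator of the finite-dimensional dg module $U\phi+d(U\phi)$. So our submodule is the union of the duals of the finite-dimensional quotients.
\end{proof}

\section{Parallel transport}\label{sec:transport}

Throughout, $Z\subseteq M$ is either empty or a point $x_0$. We write $C_\bullet(M)$ for the smooth singular chains. The forms and cochains that pull back to zero on $Z$ are denoted by $\Omega(M,Z)$ and $C^\bullet(M,Z)$.

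\subsection{The $\mathsf A_\infty$ de Rham theorem with coefficients}

Gugenheim \cite{Gu} constructs an $\mathsf A_\infty$-morphism $(\psi_n)_{n\ge1}$ from $\Omega(M)$ to $C^\bullet(M)$ which is natural in $M$, and for which $\psi_1$ is integration up to sign. We use the version of \cite{AS13,AS14}, absorbing the suspensions and signs into the notation.

For $n\ge2$, the cochain $\psi_n(\theta_1,\dots,\theta_n)$ vanishes on points. Its value on a $k$-simplex $\sigma$ is
\[\pm\int_{1\ge t_1\ge\dots\ge t_n\ge0}\Big(\int_{[0,1]^{k-1}}\theta'_1(t_1)\wedge\dots\wedge\theta'_n(t_n)\Big)\,dt_1\cdots dt_n.\]
Here $\theta'(t)$ is obtained by pulling $\theta$ back along a piecewise smooth map $[0,1]\times[0,1]^{k-1}\to M$, which depends only on $\sigma$, and contracting with $\partial_t$. In particular, $\psi_n$ vanishes if $n\ge2$ and one argument is a function. Moreover, if $\sigma$ is fixed and the $\theta_i$ range over a fixed finite set, there is a constant $C$ with
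\begin{equation}\label{eq:estimate}
|\psi_n(\theta_1,\dots,\theta_n)(\sigma)|\le C^n/n!.
\end{equation}
We extend $\psi_n$ to forms with coefficients by multiplying the coefficients in order. The next two lemmas are versions of results of \cite{I,BS,AS13}.

\begin{lemma}\label{lem:psi}
Let $A$ be a finite-dimensional dg algebra and $B$ a finite-dimensional dg bimodule. Let $\omega,\omega'\in A\otimes\Omega(M)$ be Maurer--Cartan elements. Then $\tau=\sum_n\psi_n(\omega^{\otimes n})$ and $\tau'=\sum_n\psi_n(\omega'^{\otimes n})$ are Maurer--Cartan elements of $A\otimes C^\bullet(M)$, and
\[\psi_{\omega,\omega'}(b)=\sum_{i,j\ge0}\psi_{i+j+1}(\omega^{\otimes i}\otimes b\otimes\omega'^{\otimes j})\]
defines a chain map
\[\big(B\otimes\Omega(M,Z),D_{\omega,\omega'}\big)\to\big(B\otimes C^\bullet(M,Z),D_{\tau,\tau'}\big).\]
For $B=A$ and $Z=\emptyset$, it sends $1$ to $1$ and $\omega-\omega'$ to $\tau-\tau'$.
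\end{lemma}

\begin{proof}
Choose norms on $A$ and $B$. Each of $\omega,\omega',b$ involves finitely many scalar forms, so \eqref{eq:estimate} shows that the series converge absolutely on each simplex. Evaluate the $\mathsf A_\infty$-relations on $\omega^{\otimes n}$ and on $\omega^{\otimes i}\otimes b\otimes\omega'^{\otimes j}$, and sum. On a given simplex only its finitely many faces occur, so \eqref{eq:estimate} allows us to rearrange the sums. The terms containing $d\omega+\omega^2$ or $d\omega'+\omega'^2$ drop out. What remains is the Maurer--Cartan equation, respectively the chain map property. By naturality, elements vanishing on $Z$ are preserved. Finally, $\psi_{\omega,\omega'}(1)=\psi_1(1)=1$, and the sum for $\omega-\omega'$ telescopes.
\end{proof}

\begin{lemma}\label{lem:derham}
If $A$ is connective, then $\psi_{\omega,\omega'}$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
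By the five lemma we may take $Z=\emptyset$. Both complexes are exact functors of $B$. The dg sub-bimodules $B^{<k}\oplus dB^{k-1}$ and $B^{<k}\oplus\ker(d|_{B^k})$ form a finite filtration whose quotients are acyclic or concentrated in one degree. It suffices to treat these two cases.

If $B$ is acyclic, filter by form degree and by cochain degree. Since $A^1=0$, the twisting terms raise these degrees, so both complexes are acyclic.

If $B$ is concentrated in one degree, the source is the de Rham complex of a flat vector bundle. On paths, $1+\tau$ and $1+\tau'$ are the parallel transports of the $1$-form components of $\omega$ and $\omega'$. So the target is the cochain complex of the corresponding local system. Over a contractible open set, both complexes have cohomology only in the lowest degree. Evaluation at a point identifies both of these groups with $B$, compatibly with $\psi_{\omega,\omega'}$. The map commutes with restriction to open sets, so the Mayer--Vietoris proof of de Rham's theorem applies.
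\end{proof}

\subsection{Holonomies}\label{sub:hol}

\begin{definition}
A \emph{connection} with values in $\g$ is an element $\alpha$ of degree $1$ in $\g\hat\otimes\Omega(M)=\varprojlim(\g/F_k\g)\otimes\Omega(M)$ whose $0$-form component has weight at least $1$. It is \emph{flat} if $\sum_n\frac1{n!}[\alpha^{\otimes n}]=0$.
\end{definition}

Each factor $\alpha$ raises the weight or the form degree, so this sum is finite modulo each $F_k$. For the same reason, flat connections can be pushed forward along $L_\infty$-morphisms. In particular, we obtain a Maurer--Cartan element
\[\omega_\alpha=\eta_*\alpha\in\ST(\g)\hat\otimes\Omega(M)\subseteq\U_\infty(\g)^+\hat\otimes\Omega(M).\]
Its component in the summand $\g\subseteq X$ is $\alpha$.

Recall that a \emph{twisting cochain} with values in an augmented dg algebra $A$ is a Maurer--Cartan element of the convolution algebra $\Hom(C_\bullet(M),A^+)$. Twisting cochains correspond bijectively to morphisms of dg coalgebras $C_\bullet(M)\to\hat\B A$ \cite[Appendix~A]{AS14}.

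\begin{definition}
\hspace{0cm}
\begin{enumerate}
\item A \emph{concordance} relative to $Z$ is a flat connection on $M\times[0,1]$ whose restriction to $Z\times[0,1]$ is pulled back from $Z$. Two flat connections are \emph{concordant} relative to $Z$ if they are joined by a finite chain of such concordances.
\item Two twisting cochains $\tau,\tau'$, and the corresponding coalgebra morphisms, are \emph{homotopic} relative to $Z$ if $D_{\tau,\tau'}(1+v)=0$ for some $v\in\Hom(C_\bullet(M,Z),A^+)$ of degree $0$. Equivalently, $\tau-\tau'$ is a $D_{\tau,\tau'}$-coboundary in $\Hom(C_\bullet(M,Z),A^+)$.
\end{enumerate}
The word \emph{based} means relative to $x_0$.
\end{definition}

\begin{theorem}\label{thm:hol}
Every flat connection $\alpha$ with values in a weighted $L_\infty$-algebra $\g$ determines a morphism of dg coalgebras
\[\hol_\alpha\colon C_\bullet(M)\to\hat\B\cU_\infty(\g),\]
naturally in $M$ and $\g$. Connections that are concordant relative to $Z$ have holonomies that are homotopic relative to $Z$. For filtered $\g$, the morphism $\hol_\alpha$ is that of \cite{AS14}.
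\end{theorem}

\begin{proof}
Let $I$ be admissible. Modulo $I$, the element $\omega_\alpha$ is a finite sum of tensors, so its coefficients lie in a finite-dimensional dg subalgebra $A$ of $\U_\infty(\g)/I$. Lemma~\ref{lem:psi} gives a twisting cochain with values in $A$. Maps between finite-dimensional algebras are continuous. Hence the result is independent of $A$, compatible as $I$ varies, and natural. Let $\tau_\alpha$ be the limit over $I$, and $\hol_\alpha$ the corresponding coalgebra morphism. In the filtered case, Lemma~\ref{lem:completion} shows that $\tau_\alpha$ is the pushforward of $\eta_*\alpha$ along $\id\otimes\psi$, which is the definition in \cite{AS14}.

Now consider a concordance. Modulo $I$, its Maurer--Cartan element has the form $\omega_t+dt\,\xi_t$, with coefficients in $A^+$ for some finite-dimensional $A$, and with $\xi_t|_Z=0$. Flatness gives $\partial_t\omega_t=d\xi_t+[\omega_t,\xi_t]$. Solve the pointwise linear equation
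\begin{equation}\label{eq:ode}
\partial_tu_t=-\xi_tu_t,\qquad u_0=1.
\end{equation}
Then $u_t\in1+A^+\otimes\Omega(M,Z)$. The element $y_t=D_{\omega_t,\omega_0}(u_t)$ satisfies $\partial_ty_t=-\xi_ty_t$ and $y_0=0$, so it vanishes. By Lemma~\ref{lem:psi}, $\psi_{\omega_1,\omega_0}(u_1)$ is a homotopy modulo $I$. These homotopies are compatible because solutions of \eqref{eq:ode} are unique. For a chain of concordances, multiply the homotopies.
\end{proof}

\begin{lemma}\label{lem:forms}
Suppose that $\hol_\alpha$ and $\hol_\beta$ are homotopic relative to $Z$.
\begin{enumerate}
\item Let $\g$ have the trivial weighting, and let $\phi\colon\U_\infty(\g)\to A$ be a morphism to a finite-dimensional connective dg algebra. Then $D_{\phi\omega_\alpha,\phi\omega_\beta}(u)=0$ for some $u\in1+(A\otimes\Omega(M,Z))^0$.
\item Let $\g$ be filtered, and let $M$ have finite Betti numbers. Then $\alpha|_Z=\beta|_Z$, and $D_{\omega_\alpha,\omega_\beta}(u)=0$ for some $u\in1+(\U_\infty(\g)^+\hat\otimes\Omega(M,Z))^0$.
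\end{enumerate}
\end{lemma}

\begin{proof}
The cochains $\tau_\alpha$ and $\tau_\beta$ agree on $Z$, hence so do $\omega_\alpha$ and $\omega_\beta$, and so do $\alpha$ and $\beta$. Write $\omega,\omega'$ for the two Maurer--Cartan elements in the statement. Then $\omega-\omega'=D_{\omega,\omega'}(1)$ is a relative cocycle, and we must show that it is a relative coboundary. Its image $\tau-\tau'$ under $\psi_{\omega,\omega'}$ is one; in case (1) we use that $\phi$ extends to $\cU_\infty(\g)$. So it suffices that $\psi_{\omega,\omega'}$ be a quasi-isomorphism. In case (1) this is Lemma~\ref{lem:derham}.

In case (2), both complexes are complete for the weight filtration. The associated graded map is integration,
\[\mathrm{gr}_k\U_\infty(\g)\otimes\Omega(M,Z)\to\Hom\big(C_\bullet(M,Z),\mathrm{gr}_k\U_\infty(\g)\big).\]
It is a quasi-isomorphism because $H_\bullet(M,Z)$ is finite-dimensional.
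\end{proof}

\section{Finite-dimensional strictification}\label{sec:strict}

\subsection{Modules and extensions}

In this section, $\g$ is a finite-dimensional connective $L_\infty$-algebra and $L$ is a finite-dimensional connective dg Lie algebra. A \emph{module} is a dg module over $\U_\infty(\g)$, respectively $\U(L)$, which is bounded below and is a union of finite-dimensional submodules. Representations of $H^0(\g)$ or $H^0(L)$ are regarded as modules in degree $0$.

The cochain complex $\CE^\bullet(\g;N)=\Hom(\CE(\g),N)$ has differential $\delta$. The \emph{arity} of a cochain is its number of arguments. Only finitely many arities occur in each degree, and the complex commutes with directed unions of modules with a common lower bound. Filtering by the degree in $\CE(\g)$ gives a convergent spectral sequence
\begin{equation}\label{eq:ss}
H^p(\g;H^q(N))\Longrightarrow H^{p+q}(\g;N).
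\end{equation}
Filtering by arity shows that quasi-isomorphisms of such $L_\infty$-algebras induce quasi-isomorphisms on cochains.

A cocycle $c\in\CE^2(\g;N)$ with no component of arity $0$ defines the abelian extension $\g\ltimes_cN$, an $L_\infty$-structure on $\g\oplus N$. This construction is natural in $\g$ and $N$. If $c-c'=\delta b$ and $b$ has no component of arity $0$, then $b$ defines an $L_\infty$-isomorphism $\g\ltimes_cN\cong\g\ltimes_{c'}N$. For an $L$-module $N$ and a cocycle $c$ of arity $1$, the extension $L\ltimes_cN$ is a dg Lie algebra: it is the semidirect product, with $c$ added to the differential.

\begin{definition}
We call $L$ \emph{split} if it is given as $\fs\ltimes\fr$, where $\fs\subseteq L^0$ is semisimple, $\fr$ is a dg ideal, $\fr^0$ is solvable, and the elements of $dL^{-1}$ act nilpotently on $L$. The relative cochain complex is the subcomplex
\[\CE^\bullet(L,\fs;N)=\CE^\bullet(\fr;N)^{\fs}\subseteq\CE^\bullet(L;N).\]
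\end{definition}

Taking $\fs$-invariants is exact on unions of finite-dimensional representations. In particular, \eqref{eq:ss} has a relative version. For Lie algebras, the next lemma is a form of the effaceability theorems of \cite{Ko54,Ho}.

\begin{lemma}\label{lem:acyclic}
If $L$ is split, the counit of $\U(L)$ defines a quasi-isomorphism $\R\to\CE^\bullet(L,\fs;\cO(L))$.
\end{lemma}

\begin{proof}
Assume first that $L=L^0$. The ideal $\fv=[L,\fr]$ acts nilpotently in every finite-dimensional representation. For a faithful such representation, let $G$ be the Zariski closure of the group generated by $\exp L$. The space $\cO(L)$ of matrix coefficients is the directed union of the coordinate rings $\R[G]$.

The subgroup $V=\exp\fv$ is closed, normal and unipotent. Since $G/V$ is affine, the $V$-torsor $G\to G/V$ is trivial. So $\CE^\bullet(\fv;\R[G])$ is the tensor product of $\R[G/V]$ with the polynomial de Rham complex of the affine space $V$. It follows that $H^\bullet(\fv;\cO(L))$ is $\cO(L)^{\fv}=\cO(L/\fv)$, in degree $0$.

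Now $L/\fv=\fs\oplus\fa$ with $\fa=\fr/\fv$ abelian, so $\cO(L/\fv)=\cO(\fs)\otimes\cO(\fa)$. The last factor is a tensor power of the space of exponential polynomials in one variable, on which differentiation is surjective with kernel $\R$. Thus $H^\bullet(\fa;\cO(\fa))=\R$. The Hochschild--Serre spectral sequence for $\fv\subseteq\fr$ gives $H^\bullet(\fr;\cO(L))=\cO(\fs)$, whose $\fs$-invariants are $\R$.

In general, $\CE^\bullet(\fr;\cO(L))$ is a first quadrant double complex, graded by arity and internal degree. It therefore suffices to treat the case where the differential of $L$ is zero. By the Poincar\'e--Birkhoff--Witt theorem, $\U(L)=\U(L^0)\otimes\U(L^{<0})$, and the second factor has finite type. Hence
\[\cO(L)=\Hom_{\U(L^0)}(\U(L),\cO(L^0))=\Hom_{\U(\fr^0)}(\U(\fr),\cO(L^0)).\]
For the first equality, note that a homogeneous element of the middle space lies in the module coinduced from a finite-dimensional submodule of $\cO(L^0)$. That module has finite type and lives in degrees $\ge0$, while $L$ does not raise degrees. So the element generates a finite-dimensional submodule. The other inclusion is clear. Shapiro's lemma now gives an $\fs$-equivariant isomorphism $H^\bullet(\fr;\cO(L))\cong H^\bullet(\fr^0;\cO(L^0))$, and the first case applies.
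\end{proof}

\begin{lemma}\label{lem:extension}
Let $L=\fs\ltimes\fr$ be split, let $E$ be a finite-dimensional representation of $H^0(L)$, and let $c\in\CE^{n+2}(L,\fs;E)$ be a cocycle with $n\ge1$. There are a split dg Lie algebra $\fs\ltimes\fr'$ and an $\fs$-equivariant $L_\infty$ quasi-isomorphism $\fr\ltimes_cE[n]\to\fr'$.
\end{lemma}

\begin{proof}
We replace $E$ by a finite-dimensional resolution in which $c$ is cohomologous to a cocycle of arity $1$.

\emph{Step 1: an infinite resolution.} A module $N$ in degrees $\ge0$ embeds, by its matrix coefficients, in $I(N)=\cO(L)\otimes N$, where $L$ acts only on the first factor. By Lemma~\ref{lem:acyclic}, the inclusion of $I(N)^L=N$ in $\CE^\bullet(L,\fs;I(N))$ is a quasi-isomorphism. Iterating on cokernels gives an exact sequence $0\to E\to I_0\to I_1\to\cdots$. Its total complex $I=\bigoplus_pI_p[-p]$ is a module in degrees $\ge0$. Only finitely many $p$ contribute to each degree, so both
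\[E\to I\qquad\text{and}\qquad I^L\to\CE^\bullet(L,\fs;I)\]
are quasi-isomorphisms.

We can therefore write $c=z+\delta b_0+\delta b$, where $z\in I^L$, the relative cochain $b_0$ has arity $0$, and the relative cochain $b$ has no component of arity $0$. Put
\[c'=c-\delta b=z+\delta b_0.\]
The first expression involves only arities $\ge1$ and the second only arities $\le1$. Hence $c'$ has arity $1$.

\emph{Step 2: a finite resolution.} Choose a finite-dimensional dg submodule $E'\subseteq I$ containing $E$ and the values of $b$ and $c'$. Suppose that $j>0$ is the largest degree with $H^j(E')\ne0$. Since $H^j(I)=0$ and $d$ commutes with $L^0$, there is a finite-dimensional $L^0$-submodule $Y\subseteq I^{j-1}$ such that $dY$ is the space of $j$-cocycles of $E'$. Replace $E'$ by $E'+\U(L)Y$. This is a finite-dimensional dg submodule which is unchanged in degrees $\ge j$, and it has no cohomology in those degrees. After finitely many steps, $E\to E'$ is a quasi-isomorphism.

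The Lie algebra $dL^{-1}$ acts nilpotently on $L$ and commutes with $d$. Its Fitting decomposition of $E'$ is therefore a decomposition into dg $L$-submodules. The null component contains $E$, so it is again a resolution of $E$. After projecting $b$ and $c'$ to it, we may assume that $dL^{-1}$ acts nilpotently on $E'$.

\emph{Step 3: truncation.} We have $\fs$-equivariant quasi-isomorphisms
\[\fr\ltimes_cE[n]\to\fr\ltimes_cE'[n]\cong\fr\ltimes_{c'}E'[n].\]
The last term is a finite-dimensional dg Lie algebra with no cohomology in positive degrees. Let $\fr'$ be the quasi-isomorphic subalgebra spanned by the elements of negative degree and the $0$-cocycles. The composite above takes values in $\fr'$, since its source is connective and its component of arity $k$ has degree $1-k$. The algebra $\fr'^0\subseteq\fr^0\ltimes E'^n$ is solvable. An element of $d\fr'^{-1}$ has the form $(x,y)$ with $x\in dL^{-1}$. It acts on the ideal $E'[n]$ and on the quotient $L$ as $x$ does, so it acts nilpotently.
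\end{proof}

\subsection{The strictification theorem}

Let $\fs$ be semisimple of rank $\ell$. Then $H^\bullet(\fs)$ is an exterior algebra on the classes of cocycles $\mu_1,\dots,\mu_\ell$ of odd degrees $d_i\ge3$ \cite{Ko50}. Let $\fp$ be the abelian graded Lie algebra with one basis vector of degree $1-d_i$ for each $i$. It is concentrated in even degrees $\le-2$.

\begin{theorem}\label{thm:strict}
Let $\g$ be a finite-dimensional connective $L_\infty$-algebra and $\fs$ a Levi factor of $H^0(\g)$. There are a split dg Lie algebra $L=\fs\ltimes\fr$ and an $L_\infty$-morphism $f\colon\g\to L$ with the following properties.
\begin{enumerate}
\item The cone of the linear term of $f$ has cohomology $\fp$. In particular, $H^0(\g)\cong H^0(L)$, and $f$ is a quasi-isomorphism if $H^0(\g)$ is solvable.
\item For every $L$-module $N$, the map $f^*\colon\CE^\bullet(L,\fs;N)\to\CE^\bullet(\g;N)$ is a quasi-isomorphism.
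\item The induced map $\cU_\infty(\g)\to\cU(L)$ is a quasi-isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
We first obtain (1) and (2). By \eqref{eq:ss}, it suffices to check (2) when $N$ is a finite-dimensional representation of $H^0(L)$. By (M), we may assume for these two parts that $\g$ is minimal. Suppose that it lives in degrees $-n,\dots,0$. We use induction on $n$.

If $n=0$, then $\g=\fs\ltimes\operatorname{rad}\g$ is a Lie algebra. Take $L=\g\oplus\fp$. Let $f$ have as components the identity of $\g$ and the pullbacks of the $\mu_i$ along $\g\to\fs$. Then (1) is clear. Statement (2) says that the cup product
\[H^\bullet(\operatorname{rad}\g;N)^{\fs}\otimes H^\bullet(\fs)\to H^\bullet(\g;N)\]
is bijective. This is the factorization theorem of Hochschild and Serre \cite{HS}.

Let $n\ge1$. Then $\g=\bar\g\ltimes_\kappa E[n]$, where $E[n]=\g^{-n}$, $\bar\g=\g/\g^{-n}$ and $\kappa\in\CE^{n+2}(\bar\g;E)$. The induction hypothesis gives $\bar f\colon\bar\g\to\bar L=\fs\ltimes\bar\fr$. By (2), there is a cocycle $c\in\CE^{n+2}(\bar L,\fs;E)$ such that $\bar f^*c-\kappa$ is exact. A primitive has positive degree, and hence no component of arity $0$. It yields a morphism
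\[f'\colon\g\to\bar L\ltimes_cE[n]=\fs\ltimes(\bar\fr\ltimes_cE[n])\]
which covers $\bar f$ and is the identity on $E[n]$. So the cones of $f'$ and $\bar f$ have the same cohomology.

Filter the source and target of
\[f'^*\colon\CE^\bullet(\bar\fr\ltimes_cE[n];N)^{\fs}\to\CE^\bullet(\g;N)\]
by the subcomplexes of cochains with at most $j$ arguments in $E[n]$. These filtrations are finite in each degree. On the $j$-th quotient, $f'^*$ is the map $\bar f^*$ with coefficients in $\mathrm{Sym}^j(E^*[-n-1])\otimes N$. Thus $f'^*$ is a quasi-isomorphism. Now apply Lemma~\ref{lem:extension}, extend the resulting equivariant quasi-isomorphism by the identity of $\fs$, and compose it with $f'$. This gives $f\colon\g\to\fs\ltimes\fr'$ satisfying (1) and (2).

We now deduce (3) from (1) and (2), without assuming minimality. By Lemma~\ref{lem:completion}, we must show that the cone $Q$ of the map of $\g$-modules $\cO(L)\to\cO_\infty(\g)$ is acyclic.

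Up to a shift, $\CE^\bullet(\g;\cO_\infty(\g))$ is the cone of
\[\cO_\infty(\g)\to\Hom(X,\cO_\infty(\g)),\qquad\phi\mapsto(x\mapsto\pm x\phi).\]
The kernel of this map is spanned by the counit. We claim that the map is surjective. Write $U=\U_\infty(\g)$. For degree reasons, a homogeneous element of the target has nonzero values $\phi_x$ on only finitely many basis vectors $x$ of $X$. Since $U=\R\oplus(U\otimes X)$, there is a functional $\phi$ with $\pm x\phi=\phi_x$ for all $x$. The space $U\phi\subseteq\R\phi+\sum_xU\phi_x$ is finite-dimensional, which proves the claim. Hence $\R\to\CE^\bullet(\g;\cO_\infty(\g))$ is a quasi-isomorphism. By (2) and Lemma~\ref{lem:acyclic}, so is $\R\to\CE^\bullet(\g;\cO(L))$. Therefore $H^\bullet(\g;Q)=0$.

Let $E$ be a finite-dimensional representation of $H^0(\g)=H^0(L)$. For each of the Hopf algebras $\U_\infty(\g)$ and $\U(L)$, the formula
\[\phi\otimes y\mapsto\Big(a\mapsto\sum\phi(a_{(1)})\,a_{(2)}y\Big)\]
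identifies the module $\cO\otimes E$ with a sum of $\dim E$ copies of $\cO$. The inverse is given by the antipode. The two identifications are compatible, so $H^\bullet(\g;Q\otimes E)=0$.

Suppose that $Q$ is not acyclic, and let $k$ be the lowest degree with $H^k(Q)\neq0$. Then \eqref{eq:ss} gives
\[0=H^k(\g;Q\otimes E)=\Hom_{H^0(\g)}(E^*,H^k(Q)).\]
Taking for $E^*$ a nonzero finite-dimensional subrepresentation of $H^k(Q)$, we reach a contradiction.
\end{proof}

\begin{corollary}
The kernel of $H^\bullet(\g)\to H^\bullet(\cU_\infty(\g))$ equals the kernel of $H^\bullet(f)$. It lies in odd degrees and has dimension at most $\operatorname{rank}\fs$.
\end{corollary}

\begin{proof}
By (1) and (3), it suffices to show that $H^k(L)\to H^k(\cU(L))$ is injective. For $k=0$, apply Ado's theorem to $H^0(L)$. For $k<0$, take $\fn$ and $J\subseteq A$ from Proposition~\ref{prop:log}. The map $H^k(L)=H^k(\fn)\to H^k(J)=H^k(A)$ has a left inverse and factors through $H^k(\cU(L))$.
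\end{proof}

\section{Flat connections with the same holonomy}\label{sec:same}

\subsection{Filtered $L_\infty$-algebras}

The following lemma is a variant of the retraction principle of \cite[Section~1]{CPRW}.

\begin{lemma}\label{lem:descent}
Let $\mathcal J$ be a non-unital dg algebra that is complete for a multiplicative filtration $\mathcal J=F_1\supseteq F_2\supseteq\cdots$ by subcomplexes. Let $\rho$ be a filtration-preserving chain projection of $\mathcal J$ onto a dg Lie subalgebra $\mathcal N$. If $z\in\mathcal N^1$ and $u\in1+\mathcal J^0$ satisfy $du+zu=0$, then $z=e^w\cdot0$ for some $w\in\mathcal N^0$.
\end{lemma}

\begin{proof}
As the image of a continuous projection, $\mathcal N$ is closed. Write $u=1+v$, and suppose that $w_k=\rho(v)$ lies in $F_k$. This holds for $k=1$. Applying $\rho$ to the equation gives
\[z=-dw_k-\rho(zv).\]
So if $z\in F_j$ with $j<k$, then $z\in F_{j+1}$. Hence $z\in F_k$. The pair $(e^{-w_k}\cdot z,\,e^{-w_k}u)$ satisfies the hypotheses again, and
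\[\rho(e^{-w_k}u-1)\equiv\rho(v-w_k)=0\pmod{F_{k+1}}.\]
Iterating, we obtain gauge transforms of $z$ that tend to $0$. The product $e^{w_1}e^{w_2}\cdots$ converges, and by the Baker--Campbell--Hausdorff formula it equals $e^w$ with $w\in\mathcal N^0$.
\end{proof}

We apply the lemma with the differential twisted by a Maurer--Cartan element $b$, and with $z=a-b$. The hypothesis then reads $D_{a,b}(u)=0$, and the conclusion is $a=e^w\cdot b$. If $w$ is a form on $M$ that vanishes on $Z$, then $e^{tw}\cdot b$, computed on $M\times[0,1]$, is a concordance relative to $Z$.

\begin{theorem}\label{thm:filtered}
Let $\g$ be filtered and let $M$ have finite Betti numbers. Two flat connections are concordant relative to $Z$ if and only if their holonomies are homotopic relative to $Z$.
\end{theorem}

\begin{proof}
One direction is part of Theorem~\ref{thm:hol}. Suppose that $\hol_\alpha$ and $\hol_\beta$ are homotopic. Put
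\[\mathcal J=\U_\infty(\g)^+\hat\otimes\Omega(M,Z),\qquad\mathcal N=\ST(\g)\hat\otimes\Omega(M,Z),\]
with differentials twisted by $\omega_\beta$. By (P), $e\otimes\id$ is a filtered chain projection from $\mathcal J$ onto $\mathcal N$. Lemmas~\ref{lem:forms} and~\ref{lem:descent} show that $\omega_\alpha-\omega_\beta$ is gauge equivalent to $0$ in $\mathcal N$.

Let $\mathcal G$ be the $L_\infty$-algebra $\g\hat\otimes\Omega(M,Z)$, twisted by $\beta$. Twisting $\eta$ gives a filtered morphism $\mathcal G\to\mathcal N$, which sends the Maurer--Cartan element $\alpha-\beta$ to $\omega_\alpha-\omega_\beta$. The twisting terms raise the weight, and $\mathrm{gr}\,\ST(\g)=\ST(\mathrm{gr}\,\g)$. So the linear term is a quasi-isomorphism on associated graded complexes, and by completeness on each $F_k$.

Dolgushev and Rogers \cite[Theorem~1.1]{DR} prove that a filtered morphism of complete $L_\infty$-algebras with this property induces a weak equivalence of simplicial Maurer--Cartan sets. Thus $\alpha-\beta$ is joined to $0$ by a Maurer--Cartan element of $\mathcal G\hat\otimes\R[t,dt]$. Adding $\beta$ to it gives a concordance relative to $Z$.
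\end{proof}

\subsection{Connective $L_\infty$-algebras}

From now on $M$ is connected, $Z=\{x_0\}$, and all weightings are trivial. For $\fs$ semisimple, let $S_\CC$ be the simply connected complex group with Lie algebra $\fs\otimes\CC$. Let $S\subseteq S_\CC$ be the closed connected subgroup with Lie algebra $\fs$. Every finite-dimensional representation of $\fs$ integrates to $S$. In particular, if $L=\fs\ltimes\fr$ is split, smooth maps $\gamma\colon M\to S$ act on flat $L$-valued connections by the gauge transformations
\[\gamma\cdot a=\Ad_\gamma a-d\gamma\,\gamma^{-1}.\]
We call $\gamma$ based if $\gamma(x_0)=1$.

\begin{theorem}\label{thm:class}
Let $\g$ be finite-dimensional and connective, and let $f\colon\g\to L$ be as in Theorem~\ref{thm:strict}. For flat $\g$-valued connections $\alpha$ and $\beta$, the following are equivalent.
\begin{enumerate}
\item The holonomies $\hol_\alpha$ and $\hol_\beta$ are based homotopic.
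\item For some based map $\gamma\colon M\to S$, the connection $\gamma\cdot f_*\alpha$ is based concordant to $f_*\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $a=f_*\alpha$ and $b=f_*\beta$. Assume (1). By Lemma~\ref{lem:forms}, the following holds.
\begin{itemize}
\item[$(*)$] For every dg Lie morphism from $L$ to a finite-dimensional connective dg algebra $A$, there is $u\in1+(A\otimes\Omega(M,x_0))^0$ with $D_{a,b}(u)=0$.
\end{itemize}
This property persists if we act on $a$ by a based map to $S$, or by $e^w$ with $w\in\fr^0\otimes\Omega^0(M,x_0)$: multiply $u$ on the left by the image of that element in $A\otimes\Omega^0(M)$. Let $\fn\subseteq\fr$ be the nilpotent ideal of Appendix~\ref{sec:log}. We make $a$ equal to $b$ in three steps.

\emph{Modulo $\fr$.} Apply $(*)$ to $L\to\fs\to\End(V)$, where $V$ is a faithful representation of $S_\CC$. Along a path starting at $x_0$, the function $u$ solves $\dot u=-\bar au+u\bar b$ with $\bar a(t),\bar b(t)\in\fs$. So $u=PP'$, where $\dot P=-\bar aP$, $\dot P'=P'\bar b$ and $P(0)=P'(0)=1$. Hence $u$ takes values in $S$. Put $\gamma=u^{-1}$ and replace $a$ by $\gamma\cdot a$. Then $a\equiv b$ modulo $\fr$.

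\emph{Modulo $\fn$.} The quotient $\fa=L/(\fs\ltimes\fn)\cong\fr/\fn$ is abelian and lies in degree $0$. Apply $(*)$ to the square-zero extension $A=\R\oplus\fa$. Then $u=1+\phi$, where $\phi\in\fa\otimes\Omega^0(M,x_0)$ and $d\phi$ is the image of $b-a$. Lift $\phi$ to $w\in\fr^0\otimes\Omega^0(M,x_0)$ and replace $a$ by the based concordant connection $e^{-w}\cdot a$. Then $a\equiv b$ modulo $\fn$. As $L^1=0$, the difference $a-b$ lies in $\fn\otimes\Omega(M,x_0)$.

\emph{Inside $\fn$.} Apply $(*)$ to the algebra $A$ of Proposition~\ref{prop:log}, with its ideal $J$ and retraction $\rho$. The quotient $A/J$ lies in degree $0$, and $a$ and $b$ have the same image in it. So the image $\bar u$ of $u$ is a function with $d\bar u+[b,\bar u]=0$ and $\bar u(x_0)=1$. Since $M$ is connected, $\bar u=1$. Lemma~\ref{lem:descent} now applies to
\[\mathcal J=J\otimes\Omega(M,x_0),\qquad\mathcal N=\fn\otimes\Omega(M,x_0),\]
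filtered by the powers of $J$ and twisted by $b$. Indeed, $\rho$ is $L$-equivariant and so commutes with the twisted differential. We conclude that $a$ is based concordant to $b$.

Conversely, assume (2), and let $A$ be a finite-dimensional augmented quotient of $\U(L)$. The map $\fs\to A^+$ integrates to a homomorphism from $S$ to the units of $A^0$ of augmentation $1$. Multiply the image of $\gamma^{-1}$ by the solutions of \eqref{eq:ode} along the concordances from $b$ to $\gamma\cdot a$. This gives a $D_{a,b}$-cocycle in $1+A^+\otimes\Omega(M,x_0)$, compatibly in $A$. Applying $\psi_{a,b}$ and passing to the limit, we see that $\tau_\alpha-\tau_\beta$ becomes a coboundary under the map of twisted complexes
\[\Hom\big(C_\bullet(M,x_0),\cU_\infty(\g)^+\big)\to\Hom\big(C_\bullet(M,x_0),\cU(L)^+\big).\]
Both complexes are complete for the filtration by cochain degree, and the twisting terms raise this degree. By Theorem~\ref{thm:strict}(3), the associated graded map is a quasi-isomorphism. Hence so is the map itself, and $\tau_\alpha-\tau_\beta$ is a coboundary.
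\end{proof}

\begin{theorem}\label{thm:solvable}
Let $\g$ be connective and of finite type. The following are equivalent.
\begin{enumerate}
\item The Lie algebra $H^0(\g)$ is solvable.
\item On every connected manifold, flat $\g$-valued connections with based homotopic holonomies are based concordant.
\end{enumerate}
\end{theorem}

\begin{proof}
By (M) we may assume that $\g=\g_{\min}\oplus K$. A flat connection is then a pair $(\alpha_{\min},\kappa)$, with $\kappa$ a cocycle in $K\otimes\Omega(M)$. If $h$ is a contraction of $K$, then $(\alpha_{\min},d(t\,h\kappa))$ is a based concordance from $(\alpha_{\min},0)$ to $(\alpha_{\min},\kappa)$.

Assume (1), and let $m=\dim M$. The quotient $\g'=\g_{\min}/\g_{\min}^{<-m}$ is minimal and finite-dimensional. On manifolds of dimension at most $m+1$, it has the same flat connections as $\g_{\min}$. By naturality of the holonomy, it suffices to treat $\g'$. Here $\fs=0$, so $f\colon\g'\to L$ is a quasi-isomorphism, and by (M) it has a left inverse. If the holonomies of $\alpha$ and $\beta$ are based homotopic, then $f_*\alpha$ and $f_*\beta$ are based concordant by Theorem~\ref{thm:class}. Pushing the concordances forward along the left inverse proves (2).

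Now suppose that $H^0(\g)$ has a Levi factor $\fs\ne0$. We choose a manifold $M$ and a based map $\gamma\colon M\to S$ that is not null-homotopic.
\begin{itemize}
\item[(a)] If $\pi_1(S)\ne0$, let $M$ be the circle and $\gamma$ an essential loop.
\item[(b)] Otherwise, $S$ is homotopy equivalent to a nontrivial simply connected compact Lie group. So it is $2$-connected, and $\pi_3(S)$ is a nonzero free abelian group. Let $M$ be an open subset of Euclidean space with the homotopy type of $S^2\cup_2e^3$. Then $[M,S]=H^3(M;\pi_3S)=\pi_3(S)/2$ is nonzero, and we let $\gamma$ represent a nonzero class.
\end{itemize}
In both cases, $H^p(M,x_0;\mathcal V)=0$ for every $p\ne1$ and every local system $\mathcal V$ of real vector spaces. In case (b) this also holds for $p=1$.

Lift the flat $\fs$-valued connection $\gamma\cdot0$ successively through the quotients $\g_{\min}/\g_{\min}^{<-n}$, for $n\ge1$. The obstruction at each stage is the class of a closed $(n+2)$-form with values in a flat bundle, so it vanishes. We obtain a flat $\g$-valued connection $\alpha$.

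This connection is not based concordant to $0$. Otherwise, project the concordances to $\fs$ and solve \eqref{eq:ode} in $S$. This gives a null-homotopic based map $u\colon M\to S$ with $u\cdot0=\gamma\cdot0$. But that equation forces $u=\gamma$.

It remains to show that $\hol_\alpha$ is based homotopic to $\hol_0$. Filter the complex
\[\big(\Hom(C_\bullet(M,x_0),\cU_\infty(\g)^+),\,D_{\tau_\alpha,0}\big)\]
by cochain degree. The filtration is complete, and the spectral sequence has
\[E_2^{p,q}=H^p\big(M,x_0;H^q(\cU_\infty(\g)^+)\big),\]
with local coefficients. In case (b), the complex is therefore acyclic. In case (a), only the column $p=1$ is nonzero, so the first cohomology group is $H^0(\cU_\infty(\g)^+)$. Up to sign, the class of $\tau_\alpha$ is the monodromy around the circle minus $1$. By Lemma~\ref{lem:completion}, $H^0(\cU_\infty(\g))$ is the limit of the algebras $H^0(A)$, taken over the finite-dimensional quotients $A$. In each of these, $\fs$ integrates to $S$, and the monodromy is $1$ because $\gamma$ is a closed loop in $S$. So in both cases $\tau_\alpha$ is a coboundary.
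\end{proof}

\begin{remark}
The failure in case (b) is not caused by the choice of completion. The argument applies to any twisting cochain with values in a connective real dg algebra, provided that it vanishes on $C_\bullet(x_0)$ and gives invertible transport along paths.
\end{remark}

\subsection{Examples}

\begin{example}
Let $\fh$ be a finite-dimensional solvable Lie algebra, $E$ a finite-dimensional representation, and $c$ an $E$-valued $(n+2)$-cocycle with $n\ge1$. The $L_\infty$-algebra $\fh\ltimes_cE[n]$ admits no filtration unless $\fh$ is nilpotent and acts nilpotently on $E$. By Theorem~\ref{thm:solvable}, its flat connections are always determined, up to based concordance, by their holonomies.
\end{example}

\begin{example}
For $\g=\mathfrak{su}(2)$ we have $L=\mathfrak{su}(2)\oplus\R[2]$. The connection $f_*\alpha$ consists of $\alpha$ and a nonzero multiple of the closed form $\operatorname{tr}(\alpha^3)$. By Theorem~\ref{thm:class}, two flat connections have based homotopic holonomies exactly when they have the same monodromy $\pi_1(M,x_0)\to SU(2)$ and the same class $[\operatorname{tr}(\alpha^3)]\in H^3(M;\R)$. For instance, the holonomy of $-d\gamma\,\gamma^{-1}$ on $S^3$ detects the degree of $\gamma\colon S^3\to SU(2)$.
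\end{example}

\begin{example}
Let $\g=\mathfrak{su}(2)\ltimes_{\mu_1}\R[1]$ be the string Lie $2$-algebra. In the proof of Theorem~\ref{thm:strict}, the cocycle $c$ is the linear coordinate on $\fp=\R[2]$. So we may take for $L$ the sum of $\mathfrak{su}(2)$ and the acyclic complex $\R[2]\to\R[1]$. The based homotopy class of the holonomy therefore records precisely the monodromy in $SU(2)$.
\end{example}

\appendix

\section{A finite-dimensional logarithm}\label{sec:log}

The projection $e$ of (P) is the Taylor series of the logarithm, and in general it does not factor through a finite-dimensional quotient of $\U(L)$. We replace it by a regular function that satisfies the same linear equations. For reductive groups, equivariant substitutes for the logarithm are known as quasi-logarithms \cite{KV}. Step~1 below is Malcev's semisimple splitting.

Let $L=\fs\ltimes\fr$ be split. Let $\fn^0$ be the set of elements of $\fr^0$ that act nilpotently on $L$. By Lie's theorem this is a subspace. It contains $[L^0,\fr^0]$ and $dL^{-1}$. Hence $\fn=L^{<0}\oplus\fn^0$ is a dg ideal containing $[L,\fr]$, and it is nilpotent by Engel's theorem. We write $\fn_1=\fn$ and $\fn_{k+1}=[\fn,\fn_k]$.

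\begin{proposition}\label{prop:log}
There are a finite-dimensional connective dg algebra $A$, a dg Lie morphism $i\colon L\to A$, a nilpotent dg ideal $J$ containing $i(\fn)$ and $A^{<0}$, and an $L$-equivariant chain map $\rho\colon J\to\fn$, such that
\[\rho\circ i|_{\fn}=\id\qquad\text{and}\qquad\rho(J^k)\subseteq\fn_k\quad\text{for all }k\ge1.\]
\end{proposition}

\begin{proof}
We complexify $L$ and $\fn$ and work over $\CC$. The real statement follows by regarding $A$ as a real algebra and taking the real part of $\rho$.

\emph{Step 1: splitting.} Let $\fh$ be a Cartan subalgebra of the centralizer $\mathfrak c$ of $\fs$ in $\fr^0$. Since $\fr^0=\mathfrak c+[\fs,\fr^0]$ and $\mathfrak c=\fh+[\mathfrak c,\mathfrak c]$, we have $\fr=\fh+\fn$. The generalized weight spaces of $\fh$ grade $L$ by the finitely generated group $\Lambda\subseteq\fh^*$ spanned by the weights. So the torus $T=\Hom(\Lambda,\CC^*)$ acts on $L$ by dg automorphisms that fix $\fs$. Let $\ft=\Hom(\Lambda,\CC)$ be its Lie algebra.

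The weights vanish on $\fh\cap\fn$. Hence there is a linear map $\sigma\colon\fr\to\ft$ that vanishes on $\fn$ and satisfies $\sigma(h)(\lambda)=\lambda(h)$ for $h\in\fh$. Put
\[L'=\ft\ltimes L,\qquad\fu=\{x-\sigma(x):x\in\fr\},\qquad\fk=\fs\oplus\ft.\]
The weight spaces of nonzero weight lie in $[\fh,L]\subseteq\fn$, so $[L',\ft+\fr]\subseteq\fn\subseteq\fu$. Thus $\fu$ is a dg ideal and $L'=\fk\ltimes\fu$. The quotient $\fu/\fn$ is abelian, and it acts on each $\fn_k/\fn_{k+1}$ by the nilpotent operators $h-\sigma(h)$. So $\fu$ is nilpotent, say with $\fu_N=0$ and $N\geq2$. The connected reductive group $K=S_\CC\times T$ has Lie algebra $\fk$ and acts algebraically on $\fu$ and $\fn$.

\emph{Step 2: the equations.} Let $B=\U(\fu)/(\U(\fu)^+)^N$, which is finite-dimensional, and let $J_B$ be its ideal generated by $\fn$. Put
\[R=\U(L')/(\fu\,\U(L'))^N=B\otimes\U(\fk).\]
The ideal $J_R$ generated by $\fn$ satisfies $J_R^k=J_B^k\otimes\U(\fk)$. A Lie monomial with at least $k$ entries from an ideal lies in the $k$-th term of the lower central series of that ideal. By (P), the projection $e$ for $L'$ therefore induces an $L'$-equivariant chain map $e\colon J_R\to\fn$. It is the identity on $\fn$, and $e(J_R^k)\subseteq\fn_k$.

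Let $W$ be the finite-dimensional representation of $K$ formed by the chain maps $J_B\to\fn$ that send each $J_B^k$ into $\fn_k$. The dual of $\U(\fk)$ is the completed local ring $\hat\cO$ of $K$ at $1$. So the chain maps $\rho\colon J_R\to\fn$ with $\rho(J_R^k)\subseteq\fn_k$ are the elements of $W\otimes\hat\cO$. We write them as formal functions $g\mapsto\rho_g$, where $\rho_g(y)=\rho(yg)$. Since $gx=\Ad_g(x)\,g$, such a map is $\fu$-equivariant exactly when
\begin{equation}\label{eq:equivariance}
\rho_g\big(xy-(-1)^{|x||y|}\,y\,\Ad_g(x)\big)=[x,\rho_g(y)]\qquad(x\in\fu,\ y\in J_B).
\end{equation}
This is a finite system of homogeneous linear equations with coefficients in the coordinate ring $\CC[K]$, and $e$ is a solution over $\hat\cO$.

\emph{Step 3: a regular solution.} Let $\Sigma\subseteq W\otimes\CC[K]$ be the module of regular solutions of \eqref{eq:equivariance}. Since $\hat\cO$ is flat over $\CC[K]$, the solution $e$ is an $\hat\cO$-linear combination of elements of $\Sigma$. Its value $e_1\in W$ at the identity is therefore in the image of the evaluation map $\Sigma\to W$.

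The group $K$ acts rationally on $\Sigma$ by $(k\rho)_g=k\circ\rho_{k^{-1}gk}\circ k^{-1}$. Evaluation at $1$ is equivariant, and $e_1$ is invariant. As $K$ is reductive, there is an invariant $\rho\in\Sigma$ with $\rho_1=e_1$. The corresponding map $\rho\colon J_R\to\fn$ is $\fu$-equivariant by \eqref{eq:equivariance} and $\fk$-equivariant by invariance. It is the identity on $\fn$ because $\rho_1=e_1$.

\emph{Step 4: the quotient.} The finitely many regular functions that occur in $\rho$ are matrix coefficients of a finite-dimensional representation of $K$. Let $I\subseteq\U(\fk)$ be its annihilator, so that $\rho(J_B\otimes I)=0$. Let $A$ be the image of $R$ in the endomorphisms of the finite-dimensional dg module $R/RI=B\otimes(\U(\fk)/I)$, and let $J$ be the image of $J_R$. The kernel of $R\to A$ is contained in $B\otimes I$, whose intersection with $J_R$ is $J_B\otimes I$. Hence $\rho$ descends to $J$. Finally, $J^N=0$, and $J$ contains $A^{<0}$ because $\fn$ contains $L'^{<0}$.
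\end{proof}

\end{document}
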